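\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\An{{\mathbf A}^n}
\def\J{{\mathcal J}}

\begin{document}

\title[Affine cross-sections]{Affine cross-sections for unitriangular
subgroups of the Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of V.\,L.\,Popov's theorem that a unipotent
algebraic subgroup of the rational de Jonqui\`eres group has rational
cross-sections obtained by giving general constant values to some of the
coordinates. The proof needs only unique factorization of polynomials and
applies to all unitriangular subgroups, algebraic or not. We show that the
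admissible tuples of constants form a nonempty open set, and that for
polynomial actions all tuples are admissible. An example in dimension $3$
shows that this set need not contain a product of nonempty open subsets of the
ground field, so the original formulation has to be corrected at this point.
\end{abstract}

\maketitle

\section{Introduction}

Rosenlicht \cite[Theorem 10]{Ros56} showed that rational actions of connected
solvable affine algebraic groups have rational cross-sections. Popov
\cite{Pop13} discovered that for unipotent subgroups of the rational
de Jonqui\`eres group $\J$ one can find them among the affine subspaces of
$\An$. Of the several theorems of \cite{Pop13} we take this as the main one:
it has the longest proof, and the application to Joseph's conjecture rests on
it. It is stated in \cite[Theorem 9]{Pop13} in the following form.

\begin{itemize}
\item[(P)] {\it For a unipotent affine algebraic subgroup $G\neq\{e\}$ of $\J$
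one can choose indices $i_1<\dots<i_m$ and nonempty open subsets
$\Theta_1,\dots,\Theta_m$ of the ground field $k$ so that
\begin{equation}\label{L}
L_c:=\{x_{i_1}=c_1,\ \dots,\ x_{i_m}=c_m\}\subset\An
\end{equation}
is a rational cross-section whenever
$c=(c_1,\dots,c_m)\in\Theta_1\times\dots\times\Theta_m$.}
\end{itemize}

The argument in \cite{Pop13}, the only one known to us for rational actions,
is an induction on $\dim G$. It regularizes the action of a one-dimensional
normal subgroup $U$, forms a geometric quotient, and finds a hyperplane
cross-section for $U$ with the help of Weil's theorem on rational
homomorphisms. It then transfers the action of $G/U$ to this hyperplane and
checks that the new action is again triangular.

In Section \ref{main} we dispense with all these steps. Comparing one
coefficient of one polynomial, we see that $k(\An)^G$ is generated by functions
of the form $x_j+h_j(x_{j+1},\dots,x_n)$, where $j$ runs through a set of
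indices. Fixing the remaining coordinates then visibly gives a cross-section.
Unipotency serves only to exclude nontrivial characters.

One point of (P) must be changed, because {\it read literally, with Zariski
open sets $\Theta_l$, statement {\rm(P)} is false} (Example \ref{ex}). The
product $\Theta_1\times\dots\times\Theta_m$ has to be replaced by a nonempty
open subset of $k^m$, and this is what Theorem \ref{T1} provides. It contains
everything that the induction in \cite{Pop13} yields (Remark \ref{R2}). In
Section \ref{const} we also show that for polynomial actions, in particular for
the linear ones needed for Joseph's conjecture, (P) holds literally, with all
$\Theta_l=k$. The origins of the ideas we use are discussed in Remark \ref{R1}.

\vskip 2mm
\noindent{\it Notation and conventions}
\vskip 1mm

\noindent The field $k$ is algebraically closed of characteristic zero. Unless
stated otherwise, topological terms refer to the Zariski topology.

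\begin{itemize}
\item[---] $x_1,\dots,x_n$ are the coordinates on $\An$, and
$K_i:=k(x_{i+1},\dots,x_n)$; thus $K_0=k(\An)$ and $K_n=k$.

\item[---] $\mathcal C_n:={\rm Aut}_k\,k(\An)$. Its elements are also viewed as
birational maps of $\An$, by the rule $(g\cdot f)(a)=f(g^{-1}(a))$. For an
{\it algebraic} subgroup $G$ of $\mathcal C_n$, the map $(g,a)\mapsto g(a)$ is
by definition a morphism on a dense open subset of $G\times\An$.

\item[---] $\J$ is the group of all $g\in\mathcal C_n$ such that
\[
g\cdot x_i\in\chi_i(g)x_i+K_i\quad\text{with }\chi_i(g)\in k^\times,
\qquad i=1,\dots,n.
\]
It preserves every $K_i$, so every $\chi_i$ is a homomorphism. A subgroup of
$\J$ is {\it unitriangular} if all the $\chi_i$ are trivial on it.

\item[---] A function $f\in k(\An)$ is {\it defined on} an affine subspace $L$
if its denominator in lowest terms does not vanish identically on $L$. Its
restriction is then denoted by $\overline f\in k(L)$.
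\end{itemize}

An affine subspace $L$ is a {\it rational cross-section} for a subgroup $G$ of
$\mathcal C_n$ if the dominant map $\An\dashrightarrow Y$ with $k(Y)=k(\An)^G$
restricts to a birational map $L\dashrightarrow Y$. In terms of fields: all
elements of $k(\An)^G$ are defined on $L$, and $f\mapsto\overline f$ is an
isomorphism $k(\An)^G\to k(L)$.

We shall use the following fact, which is immediate by descending induction
on $i$:
\begin{equation}\label{tri}
\begin{gathered}
\text{if }\ t_i'-t_i\in k(t_{i+1},\dots,t_r)\ \text{ for }i=1,\dots,r,\\
\text{then }\ k(t_1',\dots,t_r')=k(t_1,\dots,t_r).
\end{gathered}
\end{equation}

\section{Invariants and cross-sections}\label{main}

\begin{theorem}\label{T1}
Let $G\neq\{e\}$ be a unipotent affine algebraic subgroup of $\J$ or, more
generally, any unitriangular subgroup of $\J$. Then there are indices
$1\leqslant i_1<\dots<i_m\leqslant n$, $m\geqslant1$, such that, in the
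notation of \eqref{L},
\[
\Theta:=\{c\in k^m\mid L_c\text{ is a rational cross-section for }G\}
\]
is a nonempty open subset of $k^m$.
\end{theorem}

The proof uses two lemmas. The first justifies the words ``more generally''.

\begin{lemma}\label{uni}
A unipotent affine algebraic subgroup $G$ of $\J$ is unitriangular.
\end{lemma}

\begin{proof}
The function $(g,a)\mapsto x_i(g(a))=(g^{-1}\cdot x_i)(a)$ is regular on a
dense open subset of $G\times\An$. So is its partial derivative with respect to
the $i$th coordinate of $a$, which equals $\chi_i(g)^{-1}$. Fixing a suitable
$a$, we see that the homomorphism $\chi_i$ is regular on a nonempty open subset
of $G$, hence, by translation, on all of $G$. Thus it is an algebraic character
of a unipotent group, and so is trivial.
\end{proof}

\begin{lemma}\label{key}
Let $F$ be a field of characteristic zero and let $x$ be a variable over $F$.
Let a group $G$ act on the field $F(x)$ so that $g\cdot F=F$ and
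$g\cdot x-x\in F$ for all $g\in G$. Then either $F(x)^G=F^G$, or
\[
F(x)^G=F^G(x+h)\quad\text{for some }h\in F.
\]
\end{lemma}

\begin{proof}
Every nonzero $f\in F(x)$ has a unique expression
\begin{equation}\label{apq}
f=a\,p/q,\qquad a\in F^\times,\quad p,q\in F[x]\text{ monic and coprime}.
\end{equation}
The group $G$ acts on $F[x]$ by ring automorphisms that take monic polynomials
to monic ones. By uniqueness, if $f$ is invariant, then so are $a$, $p$
and $q$.

Suppose that $F(x)^G\neq F^G$. Applying this to an invariant $f\notin F$, we
obtain an invariant polynomial
\[
x^d+bx^{d-1}+\cdots\in F[x],\qquad d\geqslant1.
\]
If $g\cdot x=x+u$, then comparison of the coefficients of $x^{d-1}$ in this
polynomial and in its image under $g$ gives $du+g\cdot b=b$. Therefore
\[
z:=x+b/d
\]
is invariant. Now $F[x]=F[z]$, and a polynomial in $z$ is invariant if and only
if its coefficients are. So for every nonzero invariant $f$, the elements
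$a,p,q$ in \eqref{apq} lie in $F^G[z]$. Hence $F(x)^G=F^G(z)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T1}}]
By Lemma \ref{uni}, the group $G$ is unitriangular. Put
\[
S:=\{j\in\{1,\dots,n\}\mid K_{j-1}^G\neq K_j^G\}.
\]
Lemma \ref{key}, applied to $K_{j-1}=K_j(x_j)$ for $j=n,\dots,1$, gives
\begin{equation}\label{gen}
k(\An)^G=k(z_j\mid j\in S),\qquad z_j=x_j+p_j/q_j,
\end{equation}
where $p_j,q_j\in k[x_{j+1},\dots,x_n]$ are coprime. Let $i_1<\dots<i_m$ be the
indices not in $S$. There is at least one, for otherwise \eqref{tri} and
\eqref{gen} would give $k(\An)^G=k(\An)$, that is, $G=\{e\}$.

Put $q:=\prod_{j\in S}q_j$. We claim that
\begin{equation}\label{Theta}
\Theta=\{c\in k^m\mid q|_{L_c}\neq0\}.
\end{equation}
This suffices. Indeed, write $q$ as a polynomial in the $x_j$, $j\in S$, with
coefficients in $k[x_{i_1},\dots,x_{i_m}]$. The right-hand side of
\eqref{Theta} is the complement of the common zero set of these coefficients,
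so it is open and nonempty.

If $c\in\Theta$, then every $z_j$, and with it $p_j/q_j$, is defined on $L_c$;
so $q|_{L_c}\neq0$. Conversely, let $q|_{L_c}\neq0$. Then every $z_j$ is
defined on $L_c$, and
\[
\overline{z_j}-\overline{x_j}\in k(\overline{x_l}\mid l\in S,\ l>j).
\]
The $\overline{x_j}$, $j\in S$, are coordinates on $L_c$. By \eqref{tri}, the
$\overline{z_j}$ generate $k(L_c)$; as their number is $\dim L_c$, they are
algebraically independent. So no nonzero element of $k[z_j\mid j\in S]$
restricts to zero. By \eqref{gen}, restriction is therefore a well-defined
isomorphism $k(\An)^G\to k(L_c)$, i.e., $c\in\Theta$.
\end{proof}

\begin{remark}\label{R1}
Lemma \ref{key} sharpens, for translations in characteristic zero, Miyata's
lemma \cite{Miy71}, which provides an invariant generator in $F[x]$ of
unspecified degree. The idea of climbing the flag $K_n\subset\dots\subset K_0$
is also Miyata's. Both appear, together with an argument on coprime numerators
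and denominators, in the proof of the rationality statement
\cite[Theorem 10]{Pop13}, but are not applied there to cross-sections. The
substitution $z=x+b/d$ is the classical Tschirnhaus shift. To our recollection,
Dixmier \cite{Dix57} uses the two top coefficients in the same way to produce
invariants of degree one for nilpotent Lie algebras. Lemma \ref{uni}
corresponds to \cite[Lemma 6(c)]{Pop13}.

For linear actions, coordinate cross-sections go back to the description of
generic orbits in \cite[Part II, Chap.\,I]{Puk67}. Generators whose
restrictions to a subspace form a triangular system have been used for
particular representations, for instance by Panov \cite{Pan24}. The other
approach, which divides by one-dimensional groups one at a time, is that of
\cite{Vin82} and \cite{Pop13} and, for regular actions on affine schemes, of
\cite{Kem17}.
\end{remark}

\section{Admissible constants}\label{const}

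We keep the notation of Theorem \ref{T1} and its proof, and examine how close
$\Theta$ comes to containing a product as in (P).

\begin{theorem}\label{T2}
If $G$ preserves $k[\An]$, then $\Theta=k^m$.
\end{theorem}

\begin{proof}
Here $g\cdot x_i-x_i\in k[x_{i+1},\dots,x_n]$ for all $g\in G$. So $G$
preserves the leading term of every polynomial in the lexicographic order with
$x_1>\dots>x_n$. The invariant fraction $z_j=(x_jq_j+p_j)/q_j$ is in lowest
terms; hence $g\cdot q_j$ is a scalar multiple of $q_j$, and the leading terms
show that $g\cdot q_j=q_j$. Thus $q$ is invariant.

By \eqref{Theta}, it remains to show that $f|_{L_c}\neq0$ for every
$c\in k^m$ and every nonzero invariant polynomial $f$. We use induction on the
number of variables occurring in $f$, the case of constants being clear. Let
$j$ be the least index such that $x_j$ occurs in $f$. Then
$f\in K_{j-1}^G\setminus K_j$, so $j\in S$. The leading coefficient
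$a\in k[x_{j+1},\dots,x_n]$ of $f$ with respect to $x_j$ is invariant, so
$\overline a\neq0$ by induction. As $j\in S$, the function $\overline{x_j}$ is
transcendental over $k(\overline{x_{j+1}},\dots,\overline{x_n})$. Hence
$\overline f\neq0$.
\end{proof}

\begin{corollary}\label{lin}
If $G$ is a unipotent algebraic subgroup of ${\rm GL}_n$, then $\An$ has a
linear subspace all of whose translates are rational cross-sections for $G$.
\end{corollary}

\begin{proof}
For $G=\{e\}$ take $\An$. Otherwise, by Kolchin's theorem $G$ is unitriangular
in suitable linear coordinates, and Theorem \ref{T2} applies.
\end{proof}

Corollary \ref{lin} contains \cite[Corollary 8]{Pop13}. The latter is the only
consequence of (P) used in \cite[Corollary 9]{Pop13} to obtain rational slices,
as conjectured by Joseph \cite[Sect.\,7.11]{Jos11}, for algebraic Lie algebras
whose Levi decomposition is a direct product. So that application is not
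affected by the correction of (P).

\begin{remark}\label{R2}
For arbitrary $G$, Theorem \ref{T1} gives the following versions of (P). Fix a
nonzero polynomial $P$ on $k^m$ that vanishes outside $\Theta$.

(a) {\it The constants $c_l$ may be chosen one after another, in any prescribed
order, each in a nonempty open subset of $k$ that depends on the earlier
choices.} Indeed, at each step only finitely many values make the specialized
polynomial $P$ vanish identically. For one particular order, this is what the
induction in \cite{Pop13} establishes. There the inductive hypothesis is
applied to an action on the hyperplane $x_d=c$, so the open sets it provides
depend on $c$.

(b) {\it Statement {\rm(P)} holds with ``open'' replaced by ``dense''.} Start
with one-element sets $\Theta_l$ on whose product $P$ has no zero. Any one of
these finite sets can be enlarged without losing this property, since the new
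element need only avoid the roots of finitely many nonzero polynomials in one
variable. Enlarging the sets in turn indefinitely makes all of them infinite.

(c) {\it For $k=\mathbf C$, statement {\rm(P)} holds in the Euclidean
topology}, because $\Theta$ contains a polydisc.
\end{remark}

Finally, we show that (P) fails in the Zariski topology, whichever indices are
chosen.

\begin{example}\label{ex}
Let $n=3$ and
\[
z:=x_1+\frac1{(x_2-x_3)^2},
\]
so that $k({\mathbf A}^3)=k(z,x_2,x_3)$. Let $G$ consist of the automorphisms
\[
z\mapsto z,\qquad x_2\mapsto x_2+s,\qquad x_3\mapsto x_3+t,
\qquad (s,t)\in k^2.
\]
Being conjugate in $\mathcal C_3$ to a two-dimensional group of translations,
$G$ is a unipotent affine algebraic subgroup, and $k({\mathbf A}^3)^G=k(z)$. It
lies in $\J$, because
\[
x_1\mapsto x_1+\frac1{(x_2-x_3)^2}-\frac1{(x_2-x_3+s-t)^2}.
\]

\begin{claim}
The conclusion of {\rm(P)} does not hold for $G$.
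\end{claim}

\begin{proof}
A rational cross-section has dimension $1$, so $m=2$. If $(i_1,i_2)$ is $(1,2)$
or $(1,3)$, then $\overline z=c_1+(y-c_2)^{-2}$, where $y$ is the remaining
coordinate. So $[k(L_c):k(\overline z)]=2$, and no $L_c$ is a rational
cross-section. If $(i_1,i_2)=(2,3)$ and $c_1=c_2$, then $z$ is not defined on
$L_c$, so $L_c$ is not a rational cross-section either. But any two nonempty
open subsets of $k$ meet, so $\Theta_1\times\Theta_2$ always contains a point
with $c_1=c_2$.
\end{proof}
\end{example}

\begin{thebibliography}{Kem17}

\bibitem[Dix57]{Dix57} {\sc J.\;Dixmier}, {\it Sur les repr\'esentations
unitaires des groupes de Lie nilpotents}.~II, Bull. Soc. Math. France {\bf 85}
(1957), 325--388.

\bibitem[Jos11]{Jos11} {\sc A.\;Joseph}, {\it An algebraic slice in the
coadjoint space of the Borel and the Coxeter element}, Adv. Math. {\bf 227}
(2011), 522--585.

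\bibitem[Kem17]{Kem17} {\sc G.\;Kemper}, {\it Quotients by connected solvable
groups}, {\tt arXiv:1712.03838}.

\bibitem[Miy71]{Miy71} {\sc T.\;Miyata}, {\it Invariants of certain groups}~I,
Nagoya Math. J. {\bf 41} (1971), 69--73.

\bibitem[Pan24]{Pan24} {\sc A.\;N.\;Panov}, {\it Fields of $U$-invariants of
matrix tuples}, {\tt arXiv:2404.04944}.

\bibitem[Pop13]{Pop13} {\sc V.\;L.\;Popov}, {\it Some subgroups of the Cremona
groups}, in: {\it Affine Algebraic Geometry}, World Scientific, 2013,
pp.\;213--242; {\tt arXiv:1110.2410}. Statements are cited by their numbers in
the arXiv version.

\bibitem[Puk67]{Puk67} {\sc L.\;Pukanszky}, {\it Le\c{c}ons sur les
Repr\'esentations des Groupes}, Dunod, Paris, 1967.

\bibitem[Ros56]{Ros56} {\sc M.\;Rosenlicht}, {\it Some basic theorems on
algebraic groups}, Amer. J. Math. {\bf 78} (1956), 401--443.

\bibitem[Vin82]{Vin82} {\sc E.\;B.\;Vinberg}, {\it Rationality of the field of
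invariants of a triangular group}, Mosc. Univ. Math. Bull. {\bf 37} (1982),
no.\,2, 27--29.

\end{thebibliography}

\end{document}
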